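\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\Dlex}{\mathcal{D}^N_{\mathrm{dlex}}}

\title{A short proof of the top trading cycles characterization\\for housing markets with limited externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study housing markets in which an agent judges an outcome first by the house she obtains and then by who obtains her own house. \citet{Klaus2024} showed that in these markets top trading cycles (TTC) is the only rule that is \textsl{individually rational}, \textsl{pair efficient}, and \textsl{strategy-proof}. We give a short, self-contained proof (Theorem~\ref{thm:main}). The members of a trading cycle are given test reports at which one swap argument secures the TTC house for one of them. They then return to their true preferences in a single pass around the cycle. No minimal counterexample and no earlier characterization is used, and the externality is handled by one clause in the test reports.\smallskip

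\noindent\textbf{Keywords:} externalities; housing markets; pair efficiency; strategy-proofness; top trading cycles.\smallskip

\noindent\textbf{JEL codes:} C78, D47, D62.
\end{abstract}

\section{Introduction}

A \textit{Shapley-Scarf housing market} consists of agents who own one house each, need one house each, and trade without money \citep{ShapleyScarf1974}. With strict preferences, Gale's top trading cycles (TTC) algorithm finds the only allocation in the strong core \citep{RothPostlewaite1977}, and the resulting rule is \textsl{strategy-proof} \citep{Roth1982}.

\citet{Ma1994} proved that no other rule combines \textsl{individual rationality}, \textsl{Pareto efficiency}, and \textsl{strategy-proofness}. \citet{Ekici2024} showed that \textsl{Pareto efficiency} can be relaxed to \textsl{pair efficiency}, which only excludes profitable swaps between two agents. Further proofs of his theorem are due to \citet{EkiciSethuraman2024} and \citet{GoelTamura2026}.

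In the markets of \citet{AzizLee2020} and \citet{KlausMeo2023}, an owner also cares about who moves into her house. \citet[Theorem~1]{Klaus2024} extends Ekici's theorem to such markets when preferences are \textit{demand lexicographic}, so that the recipient only breaks ties. The extension is not automatic. A swap can now hurt the owner of one of the swapped houses, and such a swap does not violate \textsl{pair efficiency}. Klaus compares two rules at a smallest profile on which they disagree, extracts a cycle from the disagreement, and then rearranges the recipient rankings along that cycle. \citet{Wang2026} adapts her argument to larger domains.

We prove Klaus's theorem, in full, by a shorter route. Given a TTC cycle, we write down one profile of test reports at which the first member of the cycle must get her TTC house. The members then resume their true preferences in order. By \textsl{strategy-proofness}, each keeps her TTC house as she does so. That house is the next member's endowment, so \textsl{individual rationality} forces the next member into her own TTC house.

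The components of this argument have precedents. The house rankings in the test reports, and the swap that they produce, come from \citet{EkiciSethuraman2024}. The idea of choosing recipient rankings that make this swap harmless is Klaus's. The pass around the cycle is, in contrapositive form, the argument behind Elevator Lemma~1 of \citet{EkiciYenmez2026}. Our contribution is to join them so that each report changes only once and the remaining machinery can be dropped.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:ttc} defines the TTC rule and verifies its properties (Propositions~\ref{prop:eff} and~\ref{prop:sp}). Section~\ref{sec:char} proves the characterization (Theorem~\ref{thm:main}) and is followed by a comparison with earlier proofs. Section~\ref{sec:conclusion} concludes.

\section{The model}\label{sec:model}

The model and the properties are those of \citet{Klaus2024}.

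\subsection{Markets and demand lexicographic preferences}

Let $N=\{1,\ldots,n\}$ be the set of \textbf{agents} and $H=\{h_1,\ldots,h_n\}$ the set of \textbf{houses}, where $h_i$ is the \textbf{endowment} of agent $i$. An \textbf{allocation} is a bijection $a\colon N\to H$, $i\mapsto a_i$. The \textbf{allotment} of agent $i$ at $a$ is the pair $(a_i,a^{-1}(h_i))$, which records her house and the recipient of her endowment.

Agents compare allocations through their allotments. A preference relation $\succeq_i$ is \textbf{demand lexicographic} if there are a strict ranking $\succ_i^d$ of $H$ (her \textbf{demand preferences}) and a weak ranking $\succeq_i^s$ of $N$ (her \textbf{supply preferences}) such that, for any two of her allotments,
\[
(h,j)\succ_i(h',j')\quad\Longleftrightarrow\quad h\succ_i^d h'\ \text{ or }\ [\,h=h'\text{ and }j\succ_i^s j'\,].
\]
A \textbf{market} is a profile ${\succeq}=(\succeq_i)_{i\in N}$ of such relations, and $\Dlex$ is the set of all markets.

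\subsection{Properties of allocations}

\begin{definition}[\textbf{Individual rationality}]
An allocation $a$ is \textbf{individually rational} if each agent $i$ weakly prefers her allotment to $(h_i,i)$. Equivalently, $a_i\succeq_i^d h_i$ for each $i$.
\end{definition}

\begin{definition}[\textbf{Pair efficiency}]
An allocation is \textbf{pair efficient} if no two agents can swap their assigned houses so that both are strictly better off and no other agent is worse off.
\end{definition}

Each of the following two properties implies \textsl{pair efficiency}. An allocation is \textbf{Pareto efficient} if no other allocation is weakly better for all agents and strictly better for some. It is \textbf{pairwise stable} if no two agents are both strictly better off after swapping their assigned houses.

\subsection{Rules and their properties}

A \textbf{rule} $\varphi$ selects an allocation $\varphi(\succeq)$ for each market $\succeq$, and $\varphi_i(\succeq)$ is the house it gives to agent $i$. A rule has one of the above properties if all the allocations it selects do.

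\begin{definition}[\textbf{Strategy-proofness}]
A rule $\varphi$ is \textbf{strategy-proof} if $\varphi(\succeq)\succeq_i\varphi(\succeq_i',\succeq_{-i})$ for each market $\succeq$, each agent $i$, and each demand lexicographic report $\succeq_i'$.
\end{definition}

\section{The top trading cycles rule}\label{sec:ttc}

The \textbf{TTC algorithm} repeats the following step until no agent is left. Each remaining agent points to the owner of her $\succ^d_i$-best remaining house. At least one \textbf{trading cycle} forms, possibly of length one. Every member of a trading cycle receives the endowment of the agent she points to, and these agents and houses leave. The \textbf{TTC rule} selects the resulting allocation $\TTC(\succeq)$.

The next two propositions are known \citep{AzizLee2020,Klaus2024}. We prove them by the usual arguments to keep the paper self-contained.

\begin{proposition}\label{prop:eff}
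The allocation $a=\TTC(\succeq)$ is \textsl{individually rational}, \textsl{Pareto efficient}, and \textsl{pairwise stable}, and hence \textsl{pair efficient}.
\end{proposition}

\begin{proof}[\textbf{Proof}]
An agent's endowment is available when she leaves, so $a$ is \textsl{individually rational}. Let $b\neq a$, and among the agents with $b_i\neq a_i$ let $i$ be one who leaves first. The houses that left before her go to the same agents at $a$ and $b$, so $b_i$ was available to her. Hence she is worse off at $b$. If $b$ arises from $a$ by a swap, she is one of the two swapping agents.
\end{proof}

\begin{proposition}\label{prop:sp}
The TTC rule is \textsl{strategy-proof} on $\Dlex$.
\end{proposition}

\begin{proof}[\textbf{Proof}]
Fix agent $i$ and the reports of the others. A path of pointers ending at $i$ stays in place as long as $i$ remains. Indeed, a cycle through any member of the path contains $i$, and an agent moves her pointer only when the agent she points to leaves.

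Run the algorithm once with $i$'s true preferences and once with a false report. Let $t$ be the first step at which $i$ leaves in at least one run. Earlier cycles avoid $i$ and are therefore the same in both runs, so at step $t$ the runs differ at most in $i$'s pointer. Let $h_j$ be her house in a run in which she leaves at step $t$. Her cycle there contains a path from $j$ to $i$ (trivial if $j=i$). This path is present at step $t$ in both runs, and stays in each until $i$ leaves.

If $i$ receives $h_j$ in both runs, she closes the same path in both, and her allotment is the same. Otherwise her two houses differ, and it suffices to show that the house obtained by lying is available when she leaves the truthful run. This is clear if she leaves that run at step $t$. If she leaves it later, the house obtained by lying is $h_j$, whose owner is still on the path.
\end{proof}

\section{The characterization and two corollaries}\label{sec:char}

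\begin{theorem}[\textbf{\citealp[Theorem~1]{Klaus2024}}]\label{thm:main}
The TTC rule is the one and only rule on $\Dlex$ that is \textsl{individually rational}, \textsl{pair efficient}, and \textsl{strategy-proof}.
\end{theorem}

\begin{proof}[\textbf{Proof}]
The TTC rule has these properties by Propositions~\ref{prop:eff} and~\ref{prop:sp}. Let $\varphi$ be any rule that has them. Fix a market $\succeq$, put $a=\TTC(\succeq)$, and list its trading cycles in the order in which they leave, breaking ties arbitrarily.

Call a set $S$ of agents \textit{settled} if $\varphi$ gives each $i\in S$ the house $a_i$ at every market that agrees with $\succeq$ on $S$. The empty set is settled. Let $C$ be a cycle on the list, and suppose that the union $S$ of the preceding cycles is settled. We show that $S\cup C$ is settled. By induction $N$ is then settled, which means that $\varphi(\succeq)=a$.

Let $\succeq'$ agree with $\succeq$ on $S\cup C$. Starting from $\succeq'$, we vary only the reports of $C$, so the endowments of $S$ always go to $S$. Among all other houses, $a_i$ is the true favorite of each $i\in C$. Hence, by \textsl{strategy-proofness},
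\begin{equation}\label{eq:keep}
\text{if $i\in C$ receives $a_i$, she still does after changing her report to $\succeq_i$.}\tag{$*$}
\end{equation}
Pick any member of $C$. Rename the agents so that $C=\{1,\ldots,k\}$, the chosen member is $k$, $a_i=h_{i+1}$ for $i<k$, and $a_k=h_1$. It remains to show that $\varphi_k(\succeq')=a_k$. Replace the reports of $C$ by the following \textit{test reports}, completed arbitrarily.
\begin{center}
\begin{tabular}{lll}
 & top houses, in order & top recipient\\ \hline
agent $1$ & $a_1,\ a_2,\ \ldots,\ a_k=h_1$ & arbitrary\\
agent $i=2,\ldots,k$ & $a_i,\ a_{i-1}=h_i$ & $i-1$
\end{tabular}
\end{center}

\noindent\textbf{Step 1: at the test reports, agent $1$ receives $a_1$.}
By \textsl{individual rationality}, she receives $a_m$ for some $m\le k$. Suppose that $m>1$. Then agent $m$ does not receive $a_m$, so by \textsl{individual rationality} she keeps $h_m=a_{m-1}$. If agents $1$ and $m$ swap, both obtain a better house. The only other agent who can be affected is the owner of $a_m$, who is agent $m+1$ if $m<k$ (and agent $1$ herself if $m=k$). Agent $m+1$ has the same house as before, and her endowment now goes to her top recipient $m$, so she is not worse off. This contradicts \textsl{pair efficiency}.\medskip

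\noindent\textbf{Step 2: one pass around the cycle.}
Let agents $1,\ldots,k$ return to their true preferences, one at a time and in this order. We claim that each agent $i$ receives $a_i$ just before her return, and hence by \eqref{eq:keep} also just after it. For $i=1$ this is Step~1. If it holds for some $i<k$, then just after her return agent $i$ holds $a_i=h_{i+1}$. Agent $i+1$, who still makes her test report, has thus lost her endowment, and by \textsl{individual rationality} she receives $a_{i+1}$. This proves the claim. After the return of agent $k$ the market is $\succeq'$, so $\varphi_k(\succeq')=a_k$.
\end{proof}

Klaus's two other characterizations follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:eff}.

\begin{corollary}[\textbf{Pareto efficiency}]
Theorem~\ref{thm:main} holds with \textsl{Pareto efficiency} in place of \textsl{pair efficiency}.
\end{corollary}

\begin{corollary}[\textbf{Pairwise stability}]
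Theorem~\ref{thm:main} holds with \textsl{pairwise stability} in place of \textsl{pair efficiency}.
\end{corollary}

\begin{remark}[\textbf{Other domains}]
The proofs use two facts about the domain: a better house always makes a better allotment, and the test reports are admissible. The test reports may be completed with strict supply preferences, so the proofs apply unchanged when all supply preferences are strict. They also apply when all agents are indifferent among recipients, since every recipient is then a top recipient. This case is the theorem of \citet{Ekici2024}. Finally, they apply on the larger domain where the ranking of recipients may depend on the house received, which is the egocentric domain of \citet{Wang2026}. We make no claim about externalities that go beyond an agent's own allotment.
\end{remark}

\section*{Discussion}

\subsection*{Theorem~\ref{thm:main} and the proof in \citet{Klaus2024}}

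Klaus's uniqueness proof, which builds on \citet{Sethuraman2016} and \citet{EkiciSethuraman2024}, has five stages:
\begin{enumerate}
\item define the size of a profile and take a smallest profile at which two rules differ;
\item use minimality to determine the top of the preferences of every agent on whose house the rules differ;
\item split the agents into three classes to find a cycle that only one rule carries out;
\item reorder the supply preferences on this cycle, checking for both rules after each change that the cycle's houses are assigned as before;
\item lengthen one agent's list of acceptable houses and exhibit a swap.
\end{enumerate}
Step~1 corresponds to the last stage. Stages 1--3 are replaced by the induction over TTC cycles and Step~2. Stage~4 disappears: since \eqref{eq:keep} allows any initial report, the convenient supply preferences can be put in from the start. The price is that our argument refers to the TTC algorithm, whereas hers bounds the number of rules without it.

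Some condition on the supply preferences in the test reports is needed. Take $n=k=3$ with the house rankings in the table, and let agent~3 prefer recipient~1 to recipient~2. Then $(h_3,h_2,h_1)$ is \textsl{individually rational} and \textsl{pair efficient}, although it denies agent~1 the house $a_1=h_2$.

\subsection*{Theorem~\ref{thm:main} and proofs without externalities}

Treating the TTC cycles one after another is standard. It is done, for instance, by \citet{GoelTamura2026} and in Klaus's separate proof for \textsl{Pareto efficiency} \citep[Appendix~C]{Klaus2024}. Those proofs, like that of \citet{EkiciSethuraman2024}, pass through a profile at which \textit{every} member of the cycle ranks her endowment second. At such a profile \textsl{pair efficiency} does not by itself force the cycle to trade, so further reports have to be tried. Goel and Tamura use one induction over these reports and a second one, over subsets of the cycle, to get back to the true preferences. The pass of \citet{EkiciYenmez2026}, which they use for a characterization by different axioms, also leads to such a profile.

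Our proof has no need of that profile. Step~2 never requires agent~1 to rank her endowment second, so she can carry the long ranking from the outset. Nor does it restore the whole cycle at each intermediate profile, since it follows only one agent at a time.

\section{Conclusion}\label{sec:conclusion}

With demand lexicographic preferences, the uniqueness of the TTC rule comes down to one swap and one pass around each trading cycle. \textsl{Pair efficiency} gives one member her TTC house at the test reports. \textsl{Strategy-proofness} and \textsl{individual rationality} then carry this conclusion from each member to the next. The externality enters the uniqueness proof only through the instruction that members rank their TTC recipient first.

\end{document}
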